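# Identifying Causal Effects With Proxy Variables When No Bridge Function Exists

Claude

*Autonomous unpublished manuscript*

**Summary.** Two proxies of an unmeasured confounder are known to identify a causal effect when one of them is complete and an integral equation has a solution, called a bridge function. We show that the effect can be identified when no bridge function exists. For models with continuous positive densities on compact sets, we give conditions on the observed distribution that are necessary and sufficient for identification under completeness of either proxy. Some such condition is unavoidable: in a logistic model with exponential-family proxies, completeness of both proxies does not narrow the no-assumption bounds at all.

*Key words:* Bridge function; Completeness; Confounder; Identification; Negative control; Proxy.

## 1. Introduction

A confounder that cannot be measured often leaves traces in variables that can. Kuroki & Pearl (2014) used two such proxies to recover the measurement error mechanism, and from it the causal effect. Miao et al. (2018) showed that the mechanism need not be recovered. In their diagram (f), the confounder $U$ points to the treatment $X$, the outcome $Y$ and the proxies $Z$ and $W$, and the other arrows are $Z\to X\to Y\leftarrow W$. The diagram implies
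$$W\perp\!\!\!\perp (Z,X)\mid U,\qquad Z\perp\!\!\!\perp (Y,W)\mid (U,X).$$
Their diagram (d) omits $Z\to X$ and $W\to Y$. We keep these labels. We suppose that $X$ has finitely many levels, at least two, each with positive probability given $U$. For a level $x$ and a function $g$, such as an indicator, the target is
$$\theta_x=E\{g(Y)\mid \mathrm{do}(x)\}=E\{m(U)\},\qquad m(u)=E\{g(Y)\mid u,x\}.$$

Informativeness of the proxies is expressed by completeness. For square-integrable $\gamma$, the two conditions are:

(i) for each level $t$, $E\{\gamma(U)\mid Z,X=t\}=0$ almost surely implies $\gamma(U)=0$ almost surely;

(ii) $E\{\gamma(U)\mid W\}=0$ almost surely implies $\gamma(U)=0$ almost surely.

Theorem 1 of Miao et al. (2018) gives $\theta_x=E\{h(W)\}$ under (i), provided that an outcome bridge function $h$ solves
$$E\{g(Y)-h(W)\mid Z,x\}=0.\tag{1}$$
Deaner (2018) and Cui et al. (2024) obtained a dual result under (ii), provided that a treatment bridge function $q$ solves
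$$E\{q(Z)1(X=x)\mid W\}=1.\tag{2}$$
Kallus et al. (2021) replaced completeness by the existence of bridge functions of both kinds, and Schott (2026) extended bridge functions to targets that involve the proxies. Nagasawa (2018) and Jung (2026) avoid integral equations by assuming overlap given a control function or a balancing summary. Ghassami et al. (2023) give bounds that need no completeness.

Solvability of (1) or (2) is a severe restriction. For example, (1) has no solution when $W$ has normal measurement error and the outcome is logistic in $U$. The results above do not say how much of this restriction is needed, or whether completeness alone would suffice.

We address both questions. Sections 2 and 3 treat (i) and (ii) in turn. Each gives an identification formula that applies when neither equation is solvable, followed by a necessary and sufficient condition. Section 4 assumes both (i) and (ii) and shows that they do not suffice. Proofs are in the Appendix.

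## 2. Identification with a complete treatment proxy

Equation (1) ignores the joint distribution of $Y$ and $W$. We use it by allowing $g(Y)$ to be perturbed by a small function of both variables:

(iii) there are $k_n(Y,W)$ and $h_n(W)$, square-integrable given $X=x$, such that
$$E\{k_n(Y,W)-h_n(W)\mid Z,x\}=0,\qquad \epsilon_n^2=E[\{k_n(Y,W)-g(Y)\}^2\mid x]\to0 .$$

Let $r(u)=\mathrm{pr}(x)/\mathrm{pr}(x\mid u)$, the density of the law of $U$ relative to its law given $X=x$.

**Theorem 1.** *Assume model (f), (i) and (iii), and let $g(Y)$ and $r(U)$ be square-integrable given $X=x$. Then*
$$|\theta_x-E\{h_n(W)\}|\le \epsilon_n\,E\{r(U)^2\mid x\}^{1/2},$$
*and so $\theta_x=\lim_n E\{h_n(W)\}$.*

Taking $k_n=g$ gives the formula of Miao et al. (2018). In general $h_n$ need not converge.

*Example 1.* Let $X$ have two levels, with $U\sim N(0,1)$ at level $x$ and $U\sim N(0,1/4)$ at the other. Let $Z=U+\varepsilon_1$, $W=U+\varepsilon_2$ and, at level $x$, $Y=U\beta(W)+\varepsilon_3$. The errors are standard normal and independent of each other and of $(U,X)$, and $\beta$ is any measurable function with values in $[1,3]$. Then $r$ is bounded, and (i)–(ii) hold for all integrable $\gamma$.

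Take $g(y)=y$, and let $\beta_n$ be mollifications of $\beta$ that converge to it almost everywhere. Stein's identity shows that (iii) holds with
$$k_n(y,w)=y\beta_n(w)/\beta(w),\qquad h_n(w)=w\beta_n(w)-\beta_n'(w).$$

An integrable solution of (1) would satisfy $E\{h(W)\mid u\}=uE\{\beta(W)\mid u\}$. Uniqueness of Laplace transforms then forces $h=w\beta-\beta'$ in the sense of distributions. Hence (1) has no solution if $\beta$ has a jump, and none even among measures if $\beta(w)=2+\sin(1/w)$.

An integrable solution of (2) would make $f(w)$ a finite signed mixture of the $N(z/2,3/2)$ densities $f(w\mid z,x)$, with Fourier transform $O\{\exp(-3v^2/4)\}$. The actual transform is at least $\mathrm{pr}(X\ne x)\exp(-5v^2/8)$, so (2) has no solution either.

A converse requires a definite class of competing models. Let $W$ and $Z$ range over nondegenerate compact rectangles, and $Y$ over such a rectangle or a finite set. Let $g$ be bounded and not almost everywhere constant. We call a model for diagram (f) *regular* if $U$ ranges over a compact metric space, which is not specified in advance, and the densities $f(y,w\mid u,t)$ and $f(z,t\mid u)$ are continuous and strictly positive. Given an observed law generated by a class of regular models, $\theta_x$ is *identified in the class* if all members that generate this law agree on $\theta_x$.

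The exact condition is built from three rules. They concern pairs $(k,\psi)$, where $k$ is a finite signed measure on the range of $(Y,W)$ and $\psi$ is a function of $(z,t)$. A function $k(y,w)$ stands for the measure $k(y,w)\,dy\,dw$. Let $(G_s)$ be the smallest family of linear spaces of such pairs, indexed by the treatment levels, with the following properties.

(R1) For every finite signed measure $H$, the space $G_s$ contains the pair $k=dy\,H(dw)$, $\psi(z,t)=\int f(w\mid z,t)H(dw)$.

(R2) If $(k_j,\psi_j)\in G_j$ for each level $j$, $\psi=\sum_j\psi_j$, and $\int f(y,w\mid z,s)\,k(dy,dw)=\psi(z,s)$ for all $z$, then $(k,\psi)\in G_s$.

(R3) Each $G_s$ is closed in the product of the weak* topology for $k$ and the topology of pointwise convergence for $\psi$.

The smallest family exists because the properties are preserved by intersection, and it depends only on the observed law. Our condition is:

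(iv) $(g,\psi)\in G_x$ for some $\psi$.

**Theorem 2.** *In the class of regular models satisfying (i), $\theta_x$ is identified if and only if (iv) holds. In that case $\theta_x=E\{\psi(Z,X)\}$.*

A pair in $G_s$ records that $\psi$ is the regression of $k\{Y(s),W\}$ on $(Z,X)$, where $Y(s)$ is the outcome under $\mathrm{do}(s)$. Solving (1) is one use of (R1) followed by one use of (R2). Theorem 1 adds one use of (R3). Rule (R2) also lets an outcome under another treatment serve as a further proxy, once its regression has been identified. By Theorem 2, no other argument identifies anything more in this class.

## 3. Identification with a complete outcome proxy

Equation (2) asks for weights that preserve the distribution of $W$ and vanish off level $x$. It is enough that they vanish there in the limit:

(v) there are integrable $\omega_n(Z,X)$ with $E(\omega_n\mid W)=1$ and $E\{|\omega_n|1(X\ne x)\}\to0$.

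**Theorem 3.** *Assume model (f), (ii) and (v), and let $g$ be bounded. Suppose either that each $\omega_n$ is square-integrable or that (ii) holds for all integrable $\gamma$. Then*
$$\theta_x=\lim_nE\{\omega_n1(X=x)g(Y)\}.$$

Condition (v) does not involve the outcome. It holds throughout a large class of regression models for the observed proxies.

*Example 2.* Suppose that $W=\alpha_t(Z)+\varepsilon_t$ given $X=t$, where $\varepsilon_t$ is independent of $Z$ with density $p_t$, and $\alpha_t(Z)$ has a positive density $d_t$ on the real line. Suppose that the Fourier transform of $p_x$ has no zero. By Wiener's theorem (Rudin, 1991, Ch. 9), convolutions of $p_x$ with integrable functions are then dense in $L^1$. Choose integrable $j_{tn}$ with $j_{tn}*p_x\to\mathrm{pr}(t)d_t$ in $L^1$, and put
$$\omega_n(z,t)=1-\frac{(j_{tn}*p_x)\{\alpha_t(z)\}}{\mathrm{pr}(t)\,d_t\{\alpha_t(z)\}}\quad(t\ne x),\qquad 
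\omega_n(z,x)=1+\sum_{t\neq x}\frac{(j_{tn}*p_t)\{\alpha_x(z)\}}{\mathrm{pr}(x)\,d_x\{\alpha_x(z)\}}.$$
Condition (v) holds because
$$f(w)E(\omega_n-1\mid w)=\sum_{t\ne x}(j_{tn}*p_t*p_x-j_{tn}*p_x*p_t)(w)=0,$$
$$E\{|\omega_n|1(X\ne x)\}=\sum_{t\ne x}\|\mathrm{pr}(t)d_t-j_{tn}*p_x\|_1\to0.$$

The proxies of Example 1 have this form, and we saw that (2) is unsolvable for them. If the outcome is now binary with $\mathrm{logit}\,\mathrm{pr}(Y=1\mid u,x)=u$, then (1) is unsolvable too, since $E\{h(W)\mid u\}$ is an entire function of $u$ and the logistic function is not. Theorem 3 still gives the effect.

For the exact condition, let $\mathcal F$ be the uniform closure of the functions $(z,t)\mapsto\int h(w)f(w,z,t)\,dw$ with $h$ continuous. Call $\sum_t\int\xi(z,t)\,dz$ the *mass* of $\xi$. The condition is:

(vi) every $\xi\in\mathcal F$ with $\xi(\cdot,x)=0$ has mass zero.

**Theorem 4.** *In the class of regular models satisfying (ii), $\theta_x$ is identified if and only if (vi) holds. In that case some $\xi\in\mathcal F$ satisfies $\xi(z,x)=E\{g(Y)\mid z,x\}f(z,x)$, and $\theta_x$ is the mass of any such $\xi$.*

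## 4. Identification and its failure with two complete proxies

One might hope that (i) and (ii) together achieve more than either does separately. We first consider the data on which (1) and (2) are based: the law of $(W,Z,X)$ and the outcome at level $x$. The counterpart of (iv) for these data, which follows from (iii), is:

(vii) if $c(y,w)$ is a uniform limit of functions $\int q(z)f(y,w,z,x)\,dz$ with $q$ continuous, and $\int c(y,w)\,dy=0$ for all $w$, then $\iint g(y)c(y,w)\,dy\,dw=0$.

**Theorem 5.** *In the class of regular models satisfying (i) and (ii), $\theta_x$ is identified from the law of $(W,Z,X)$ and $f(y\mid w,z,x)$ if and only if (vi) or (vii) holds.*

Failure can be total, even when all the data are used and the simpler diagram (d) is known to hold. Let $U$ be uniform on $[0,1]$, let $X$ and $Y$ be binary, and let $W$, $Z$ and $(X,Y)$ be independent given $U$, with
$$\begin{gathered}f(w\mid u)\propto \exp(uw),\qquad f(z\mid u)\propto\exp(uz)\qquad(0\le w,z\le1),\\ \mathrm{logit}\,\mathrm{pr}(X=1\mid u)=2u,\qquad \mathrm{logit}\,\mathrm{pr}(Y=1\mid u,x)=x\log2+2u.\end{gathered}\tag{3}$$

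**Theorem 6.** *Let $\theta_x=\mathrm{pr}\{Y=1\mid\mathrm{do}(x)\}$. Consider the regular models for diagram (d) that have the same law of $(W,Z,X,Y)$ as (3) and satisfy (i)–(ii) for all integrable $\gamma$. Their values of $(\theta_0,\theta_1)$ are dense in the rectangle*
$$\mathrm{pr}(Y=1,X=x)\le\theta_x\le\mathrm{pr}(Y=1,X=x)+\mathrm{pr}(X\ne x)\qquad(x=0,1).$$

These are the bounds of Manski (1990), which hold without any proxies. In particular, the sign of $\theta_1-\theta_0$ is not identified.

The proof shows that in (3) the law of $Z$ given $(W,X)$ is also complete. All densities are bounded above and below. Thus every condition that Miao et al. (2018) impose for a continuous confounder holds, except the summability condition on the singular value decomposition in their Proposition 1. That condition cannot simply be deleted. The proof also shows that (1) has approximate solutions of every accuracy, so such solutions cannot replace (iii).

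Eigendecomposition methods for diagram (d) further assume that distinct values of $U$ give distinct outcome laws (Hu & Schennach, 2008; Kuroki & Pearl, 2014; Guo et al., 2025). Theorem 6 does not impose this on the competing models.

## 5. Discussion

The negative results rest on a construction that makes an incomplete model complete. The idea that completeness can be restored by a small perturbation is due to Canay et al. (2013); see also Andrews (2017). Their results concern a single conditional law. To refute identification, the perturbation must leave the observed law exactly unchanged, and we achieve this by offsetting each change to one proxy with a change elsewhere in the model. The resulting confounder consists of the original one and a sequence of random signs. It can be recoded as one uniform variable, with densities that remain bounded above and below but need not remain continuous.

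The positive results use less than full completeness. In Theorem 1 it suffices that $r$ be a mean-square limit of functions $E\{q(Z)\mid u,x\}$. In Theorem 3, with square-integrable weights, it suffices that $m$ be a mean-square limit of functions $E\{h(W)\mid u\}$. Here $q$ and $h$ are square-integrable. For a fixed treatment level, these versions extend the two-bridge strategy of Kallus et al. (2021).

Two cases remain open. We have proved necessity only for regular models, which exclude the normal models of Examples 1 and 2. We also have no exact condition when both proxies are complete and outcomes at all levels are used. There, (iv) and (vi) each remain sufficient, and Theorem 6 shows that some condition is needed.

## Appendix

### A.1. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* The function $\gamma_n(u)=E(k_n-h_n\mid u,x)$ is square-integrable given $X=x$. Since $Z\perp\!\!\!\perp(Y,W)\mid(U,X)$, condition (iii) gives $E\{\gamma_n(U)\mid Z,x\}=0$, so $\gamma_n=0$ by (i). Since $W\perp\!\!\!\perp X\mid U$,
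$$E\{h_n(W)\}-\theta_x=E\{r(U)E(k_n-g\mid U,x)\mid x\}-E\{r(U)\gamma_n(U)\mid x\}.$$
The Cauchy–Schwarz inequality shows that all these expectations exist and gives the bound. ∎

*Proof of Theorem 3.* Since $W\perp\!\!\!\perp(Z,X)\mid U$, we have $E\{E(\omega_n\mid U)\mid W\}=1$. Completeness gives $E(\omega_n\mid U)=1$. Therefore
$$\theta_x=E\{\omega_nm(U)\}=E\{\omega_n1(X=x)g(Y)\}+E\{\omega_n1(X\neq x)m(U)\}.$$
The last term tends to zero because $m$ is bounded. ∎

### A.2. Notation for regular models

Let $S$ be the set of levels at which the outcome is used: all levels for Theorems 2 and 4, and $\{x\}$ for Theorem 5. Let $\mathcal A$ be the space of tuples $e=(e_s)_{s\in S}$ of continuous functions of $(y,w)$ such that $e_W=\int e_s\,dy$ does not depend on $s$. The mass of $e$ is $\int e_W\,dw$. Let $\mathcal B$ be the space of continuous functions of $(z,t)$. Both spaces carry the supremum norm.

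A regular model is a triple $(\mu,a,b)$. Here $\mu$ is the law of $U$, with support $\mathcal U$, and
$$a(u)=\{f(\cdot,\cdot\mid u,s)\}_{s\in S}\in\mathcal A,\qquad b(u)=f(\cdot,\cdot\mid u)\in\mathcal B.$$
Conversely, any continuous maps $a$ and $b$ with strictly positive values of mass one define a regular model; at levels outside $S$ we use the outcome law of level $x$.

Write $a[\phi]=\int\phi a\,d\mu$ and $\bar a=a[1]$, and similarly for $b$. Put $\Pi=\int a\otimes b\,d\mu$, with components $\Pi_s(y,w;z,t)$. The *data* are $\Pi_s(y,w;z,s)$ for $s\in S$, together with $f(w,z,t)=\int\Pi_x(y,w;z,t)\,dy$. The target is
$$\theta_x=\ell(\bar a),\qquad \ell(e)=\iint g(y)e_x(y,w)\,dy\,dw.$$

Continuous functions $h(w)$ and $q(z)$ define functionals $h(e)=\int he_W\,dw$ on $\mathcal A$ and $q_t(\xi)=\int q(z)\xi(z,t)\,dz$ on $\mathcal B$. We write $ha$ and $q_tb$ for the resulting functions of $u$. Condition (i) says that the functions $q_tb$ are dense in $L^2(\mu)$ for each $t$, and (ii) says the same of the functions $ha$. If they are dense in $C(\mathcal U)$, the conditions hold for all integrable $\gamma$.

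The closure of $\{b[ha]\}$ is $\mathcal F$. The linear space $\mathcal R_t=\{a[q_tb]:q\text{ continuous}\}$ depends only on $\Pi$. Let $\mathcal E$ be the closed linear span of the values of $a$. Then
$$\text{(i) implies }\overline{\mathcal R_t}=\mathcal E\text{ for all }t,\qquad\text{(ii) implies }b(u)\in\mathcal F\text{ for all }u.\tag{A1}$$
Indeed, $a[\phi]$ and $b[\phi]$ are continuous in $\phi\in L^2(\mu)$, and they tend to $a(u)$ and $b(u)$ along normalized indicators of balls shrinking to $u$.

To *adjoin a sign* is to replace $U$ by $(U,\rho)$, where $\rho$ is independent of $U$ and uniform on $\{-1,1\}$.

### A.3. Making a model complete

**Lemma 1.** *Let $\mathcal V$ be a Banach space with a continuous linear functional called mass. Let $C\subset\mathcal V$ be compact, let $v_0\in\mathcal V$ have nonzero mass, and let $\Lambda$ be an infinite-dimensional subspace of the dual of $\mathcal V$. For every $\lambda_0\in\Lambda$ and $\epsilon>0$ there are $\lambda\in\Lambda$ and $l\in\mathcal V$ such that $l$ has mass zero and*
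$$\lambda(v_0)=\lambda_0(v_0),\qquad\sup_C|\lambda-\lambda_0|<\epsilon,\qquad\|l\|<\epsilon,\qquad\lambda(l)=1 .$$

*Proof.* Choose $\lambda_j\in\Lambda$ of norm $j$ that vanishes at $v_0$ and on a finite $j^{-2}$-net of $C$. Then $\sup_C|\lambda_j|\le1/j$. There is $l_j$ with $\lambda_j(l_j)=1$ and $\|l_j\|\le2/j$. After subtracting a multiple of $v_0$, it has mass zero and norm $O(1/j)$, and still $\lambda_j(l_j)=1$. For large $j$, take $\lambda=\lambda_0+\lambda_j$ and $l=l_j/\lambda(l_j)$. ∎

In the next lemma, $K_s$ $(s\in S)$ denotes a linear space of elements $e\in\mathcal A$ with $e_W=0$ and $e_j=0$ for $j\ne s$. We put $K_{-t}=\sum_{s\in S,\,s\ne t}K_s$.

**Lemma 2.** *Let $(\mu,a,b)$ be a regular model. There is a regular model with the same data and the same $\bar a$ that satisfies:*

*(a) condition (i), if the closure $\mathcal E'$ of $\mathcal R_t+K_{-t}$ is the same for all levels $t$ and contains every $a(u)$;*

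*(b) condition (ii), if $\mathcal F$ contains every $b(u)$;*

*(c) conditions (i) and (ii), if the hypotheses of (a) and (b) hold with every $K_s=\{0\}$, and the kernel $f(w,z,t)$ has infinite rank for each $t$.*

*Proof.* Fix $\phi\in C(\mathcal U)$ and a small $\delta\in(0,1)$. We describe two kinds of step. Each adjoins a sign $\rho$ and changes $a$ and $b$ by at most $\delta$.

*The $W$-step, used in (b) and (c).* Since $b[\phi]\in\mathcal F$, we can make $b[\phi-h_0a]$ arbitrarily small by the choice of $h_0$. Its mass, $\int(\phi-h_0a)\,d\mu$, is then small too, and we make it zero by adding a small constant to $h_0$.

Apply Lemma 1 to the functionals $h$, with $C=a(\mathcal U)$ and $v_0=\bar a$. Take $\mathcal V=\mathcal A$ in (b) and $\mathcal V=\mathcal E'$ in (c). In (c) these functionals form an infinite-dimensional space on $\mathcal V$, because the bilinear form
$$h(a[q_tb])=q_t(b[ha])=\iint h(w)q(z)f(w,z,t)\,dw\,dz\tag{A2}$$
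has infinite rank. We obtain $h$, and $l\in\mathcal V$ of mass zero with $h(l)=1$, such that $\eta=\phi-ha$ satisfies
$$\int\eta\,d\mu=0,\qquad\|b[\eta]\|<\delta^2,\qquad(\|\eta\|+1)\|l\|<\delta.$$
Set
$$a'=a+(\eta+\delta\rho)l,\qquad b'=b-\delta^{-1}\rho\,b[\eta].$$
The masses remain one, $\bar a'=\bar a$, and $ha'=\phi+\delta\rho$. Averaging over $\rho$ gives
$$\Pi'=\Pi+l\otimes b[\eta]-l\otimes b[\eta]=\Pi.$$

*The $Z$-step at level $t$, used in (a) and (c).* Since $a[\phi]\in\mathcal E'$, we can make $a[\phi-q^0_tb]-\kappa$ arbitrarily small by the choice of $q^0$ and $\kappa\in K_{-t}$. As $\kappa$ has mass zero, adding a small constant to $q^0$ ensures that $\int(\phi-q_t^0b)\,d\mu=0$.

Apply Lemma 1 to the functionals $q_t$. In (c), take $\mathcal V=\mathcal F$, $C=b(\mathcal U)$ and $v_0=\bar b$, and use (A2) again. In (a), let $\mathcal V$ consist of the elements of $\mathcal B$ that vanish off level $t$, and multiply $b(\mathcal U)$ and $\bar b$ by the indicator of that level. We obtain $q$, and $l\in\mathcal V$ of mass zero with $q_t(l)=1$, such that $\eta=\phi-q_tb$ satisfies
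$$\int\eta\,d\mu=0,\qquad\|a[\eta]-\kappa\|<\delta^2,\qquad(\|\eta\|+1)\|l\|<\delta.$$
Set
$$b'=b+(\eta+\delta\rho)l,\qquad a'=a-\delta^{-1}\rho\,(a[\eta]-\kappa).$$
The masses remain one, $\bar a'=\bar a$, $q_tb'=\phi+\delta\rho$, and $\Pi'=\Pi+\kappa\otimes l$.

*The steps preserve the data and the hypotheses.* In (b) and (c), $\Pi$ is unchanged and $b'$ takes values in $\mathcal F$. In (a) and (c), $a'$ takes values in $\mathcal E'$. In (a), $l$ vanishes off level $t$ and $\kappa\in K_{-t}$, so $\kappa\otimes l$ changes neither the data nor any space $\mathcal R_s+K_{-s}$.

*Iteration.* Give $\mathcal U^*=\mathcal U\times\{-1,1\}^{\mathbb N}$ the product measure. The space $C(\mathcal U^*)$ has a countable dense subset of functions that each involve finitely many signs. List the pairs consisting of such a function and a kind of step used in the case at hand, so that every pair occurs infinitely often. At stage $n$, perform the listed step for the listed function $\phi_n$, using a sign that appears neither in $\phi_n$ nor in the current model. Let $\lambda_n$ be the functional $h$ or $q_t$ produced. Take
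$$\delta_n\le2^{-n-1}\min(1,c_0,\|\lambda_1\|^{-1},\ldots,\|\lambda_{n-1}\|^{-1}),$$
where $c_0>0$ is the minimum of the initial densities.

All densities stay above $c_0/2$ and converge uniformly. The limit $(a^*,b^*)$ is therefore a regular model with the original data and $\bar a$. The function $\lambda_na^*$ or $\lambda_nb^*$ is within
$$\delta_n+\|\lambda_n\|\sum_{j>n}\delta_j\le2^{-n}$$
of $\phi_n$. The required families are thus dense in $C(\mathcal U^*)$. ∎

### A.4. Proofs of Theorems 2, 4 and 5

The three necessity proofs begin with the same perturbation. Let $c\in\mathcal A$ have $c_W=0$, $c_s=0$ for $s\neq x$, and $\ell(c)\ne0$. Let $\xi\in\mathcal B$ have mass one and vanish at level $x$. Adjoin a sign, and for small $\tau>0$ put
$$a^\tau=a+(\tau\rho+\tau^2)c,\qquad b^\tau=b+\tau\rho(\xi-\bar b).\tag{A3}$$
This is a regular model with $\Pi^\tau=\Pi+\tau^2c\otimes\xi$. It has the original data, but its target is $\theta_x+\tau^2\ell(c)$. In each case it remains to choose $c$ and $\xi$ so that Lemma 2 applies to (A3).

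*Proof of Theorem 2.* Take any regular model that satisfies (i) and generates the observed law. Define
$$A_sk(u)=\int f(y,w\mid u,s)\,k(dy,dw),\qquad\Gamma_sk(z,t)=E\{A_sk(U)\mid z,t\}.$$
The number $\Gamma_sk(z,t)$ is the integral against $k$ of the continuous function $\Pi_s(\cdot,\cdot\,;z,t)/f(z,t)$, so it is weak* continuous in $k$. The graphs of the maps $\Gamma_s$ therefore satisfy (R3), and they clearly satisfy (R1).

For these graphs, the premise of (R2) says that $A_sk-\sum_jA_jk_j$ has mean zero given $Z$ and $X=s$. By (i) this function vanishes, so $\Gamma_sk=\psi$ and (R2) holds. Hence $G_s$ is contained in the graph of $\Gamma_s$. Under (iv), $E\{\psi(Z,X)\}=E\{A_xg(U)\}=\theta_x$.

Suppose that (iv) fails. The space $I_s=\{k:(k,\Gamma_sk)\in G_s\}$ is weak* closed. Let $K_s$ consist of the continuous functions of $(y,w)$ annihilated by $I_s$. By (R1) they integrate to zero over $y$, so we may regard them as elements of $\mathcal A$ with only an $s$th component. By the bipolar theorem, $I_s$ is the annihilator of $K_s$. Since $g\notin I_x$, some $c\in K_x$ has $\ell(c)\ne0$.

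We claim that $K_t$ lies in the closure of $\mathcal E+K_{-t}$ for every $t$. By the Hahn–Banach and Riesz theorems, a continuous functional on $\mathcal A$ is given by measures $(k_s)$. If it annihilates $\mathcal E+K_{-t}$, then $\sum_sA_sk_s=0$ and $k_s\in I_s$ for $s\ne t$. Thus $\Gamma_tk_t=-\sum_{s\ne t}\Gamma_sk_s$, and (R2) gives $k_t\in I_t$. The functional then annihilates $K_t$, which proves the claim.

By the claim and (A1), the closure of $\mathcal R_t+K_{-t}$ equals the closure $\mathcal E'$ of $\mathcal E+\sum_sK_s$ for every $t$. Use (A3) with this $c$ and any admissible $\xi$. Then $a^\tau$ takes values in $\mathcal E'$. The element $a[q_tb]$ changes by $\tau^2q_t(\xi)c$, which is zero if $t=x$ and belongs to $K_{-t}$ otherwise. Hence Lemma 2(a) applies. ∎

*Proof of Theorem 4.* In every regular model satisfying (ii), $b[m]\in\mathcal F$ by (A1). This function has mass $\theta_x$ and equals $E\{g(Y)\mid z,x\}f(z,x)$ at level $x$. Under (vi), all elements of $\mathcal F$ with these values at level $x$ have the same mass.

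If (vi) fails, some $\xi\in\mathcal F$ has mass one and vanishes at level $x$. Since $g$ is not constant, there is a continuous $\gamma(y)$ with $\int\gamma\,dy=0$ and $\int g\gamma\,dy\ne0$. Use (A3) with $c_x(y,w)=\gamma(y)$. By (A1), $b^\tau$ takes values in $\mathcal F$, so Lemma 2(b) applies. ∎

*Proof of Theorem 5.* Here $S=\{x\}$. Condition (vi) suffices because the formula in Theorem 4 uses only the stated data. By (A1), the space of uniform limits in (vii) is $\mathcal E$ in every compatible model. It contains $\bar a$, and $\bar a_W=f(w)$. Applying (vii) to the difference between the values of $\bar a$ in two compatible models shows that they agree on $\theta_x$.

Suppose that both conditions fail. We can then use (A3) with $c\in\mathcal E$ and $\xi\in\mathcal F$, so that $a^\tau$ and $b^\tau$ take values in $\mathcal E$ and $\mathcal F$. Two hypotheses of Lemma 2(c) remain to be checked.

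First, $f(w,z,t)$ has infinite rank. If $\mathcal U$ were finite, we would have $c=a[\phi]$ for some $\phi$, and $c_W=0$ together with (ii) would give $c=0$. So $\mathcal U$ is infinite, and by (ii) the functions $ha$ span an infinite-dimensional space. By (i), the map $\phi\mapsto b[\phi](\cdot,t)$ is injective, which gives the assertion.

Second, for suitable $\tau$ the elements $a[q_tb]+\tau^2q_t(\xi)c$ are dense in $\mathcal E$ for each $t$. Suppose that a nonzero functional $\lambda$ on $\mathcal E$ annihilates them. Then $\lambda(c)\ne0$ by (A1), and we may rescale so that $\lambda(c)=-\tau^{-2}$. This gives $\lambda(a[q_tb])=q_t(\xi)$ for all $q$. By (A1) these equations determine $\lambda$, and they do not involve $\tau$. Each level therefore excludes at most one $\tau>0$, and any other small value will do. ∎

### A.5. Proof of Theorem 6

*A property of the observed law.* We first show that the functions $\int h(w)f(w,z,x,y)\,dw$ are dense among the continuous functions of $(z,x,y)$. Suppose that finite signed measures $H_{xy}$ on $[0,1]$ jointly annihilate them, and put $L_{xy}(u)=\int\exp(uz)H_{xy}(dz)$. In (3), $W$ is complete by uniqueness of Laplace transforms, so
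$$\sum_{x,y}\mathrm{pr}(x,y\mid u)L_{xy}(u)=0\qquad(0\le u\le1).$$
Writing $v=\exp(2u)$ and clearing denominators gives
$$L_{00}+v(2L_{00}+L_{01}+L_{10})+v^2(2L_{01}+L_{10}+2L_{11})+2v^3L_{11}=0 .$$
The term in $v^j$ is the Laplace transform of a measure on $[2j,2j+1]$. These intervals are disjoint, so each term vanishes, and hence every $H_{xy}=0$. Density follows from the Hahn–Banach theorem.

The same holds with $W$ and $Z$ interchanged. Taking $H_{x0}=H_{x1}=\gamma(z)\,dz$ at one level, and zero at the other, also shows that the law of $Z$ given $(W,X)$ is complete.

*Models with the desired effects.* Fix $\nu_0,\nu_1\in(0,1)$ and a small $\epsilon>0$. Let $V$ equal $X$ with probability $1-\epsilon$ and $1-X$ otherwise, the choice being independent of $(U,W,Z,X)$. Take $(U,V)$ as the confounder. Given $U=u$ and $X=x$, let $Y=1$ with probability $\nu_x$ if $V\ne x$, and with probability
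$$\{\mathrm{pr}(Y=1\mid u,x)-\epsilon\nu_x\}/(1-\epsilon)$$
if $V=x$. This is a regular model for diagram (d) with the observed law of (3). As $\epsilon\to0$,
$$\theta_x\to\mathrm{pr}(Y=1,X=x)+\nu_x\,\mathrm{pr}(X\ne x).$$
It remains to make this model complete within diagram (d), with an arbitrarily small change to $(\theta_0,\theta_1)$.

*A step within diagram (d).* Write $u$ for the current confounder, $a(u)$ and $b(u)$ for the conditional densities of $W$ and $Z$, and $p(u)\in\mathbb R^4$ for the conditional law of $(X,Y)$. The mass of a vector is the sum of its entries. The observed law is $\int a\otimes b\otimes p\,d\mu$.

Fix a continuous $\phi$ and a small $\delta>0$. Use the density property and Lemma 1 as in the $W$-step, with $\mathcal V=C[0,1]$. We obtain $h$, and $l$ of mass zero with $h(l)=1$, such that $\eta=\phi-ha$ and $R=\int\eta\,b\otimes p\,d\mu$ satisfy
$$\int\eta\,d\mu=0,\qquad\|R\|<\delta^3,\qquad(\|\eta\|+1)\|l\|<\delta.$$

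Write $-R=\sum_{j=1}^4r_j\otimes e_j$, where the $e_j$ are the unit vectors of $\mathbb R^4$. The masses $m_j$ of the $r_j$ sum to zero. Put
$$\beta_j=r_j-m_j\bar b,\qquad\gamma_j=e_j-\bar p,\qquad\beta_0=\sum_{j=1}^4\beta_j,\qquad\gamma_0=\sum_{j=1}^4m_je_j.$$
All of these have mass zero, $\gamma_0$ and $\beta_0,\ldots,\beta_4$ are $O(\delta^3)$, and
$$-R=\beta_0\otimes\bar p+\bar b\otimes\gamma_0+\sum_{j=1}^4\beta_j\otimes\gamma_j .\tag{A4}$$

Adjoin ten signs $\sigma_j,\tau_j$ $(j=0,\ldots,4)$, and define
$$\alpha=\delta\Big(\sigma_0+\tau_0+\sum_{j=1}^4\sigma_j\tau_j\Big),\qquad\beta=\frac{\sigma_0\beta_0}{\delta}+\sum_{j=1}^4\frac{\sigma_j\beta_j}{\delta^{2}},\qquad\gamma=\frac{\tau_0\gamma_0}{\delta}+\delta\sum_{j=1}^4\tau_j\gamma_j .$$
Each is $O(\delta)$ and has mean zero, and $E(\beta\otimes\gamma)=0$. Set
$$a'=a+(\eta+\alpha)l,\qquad b'=b+\beta,\qquad p'=p+\gamma.$$
The masses remain one, all changes are $O(\delta)$, and $ha'=\phi+\alpha$. The observed law changes by
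$$l\otimes\{R+E(\alpha\beta)\otimes\bar p+\bar b\otimes E(\alpha\gamma)+E(\alpha\,\beta\otimes\gamma)\}.$$
Here $E(\alpha\beta)=\beta_0$, $E(\alpha\gamma)=\gamma_0$ and $E(\alpha\,\beta\otimes\gamma)=\sum_{j=1}^4\beta_j\otimes\gamma_j$. By (A4) the change is zero, so the density property persists.

*Conclusion.* The same step is available with $W$ and $Z$ interchanged. Iterate both as in Lemma 2, with sufficiently small $\delta_n$. The limit is a regular model for diagram (d) with the observed law of (3). In it, the functions $E\{h(W)\mid u\}$ are dense in the continuous functions of the confounder, and so are the functions $E\{q(Z)\mid u\}$. Since $\mathrm{pr}(t\mid u)$ is continuous and positive, (i) and (ii) hold for all integrable functions.

The total change in $p$ can be made as small as we please. Since $p$ is bounded away from zero and $\theta_x=\int p_{x1}/(p_{x0}+p_{x1})\,d\mu$, the same is true of the change in $(\theta_0,\theta_1)$. ∎
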